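\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\el}{\mathcal{E}}
\newcommand{\Li}{L^{\dag}}
\newcommand{\pot}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{d_{\max}}
\newcommand{\one}{\mathbf{1}}

\title{Electric routing and a logarithmic test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that electric routing is
$2(\dm/\alpha)\ln(1+n/2)$-competitive on every $n$-vertex graph of maximum
degree $\dm$ and expansion $\alpha$. The proof tests Kirchhoff's law against a
logarithm of the potentials and applies Cauchy--Schwarz once. It yields the main
theorem of Kelner and Maymounkov, in a sharper form and with a necessary
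correction for large $\alpha$, as well as their bound on the $\ell_1\to\ell_1$
norm of the inverse Laplacian.
\end{abstract}

\noindent\textbf{Keywords:} oblivious routing, electric flow, expanders,
graph Laplacian

\section{Introduction}
\label{sec:intro}

\paragraph{Overview}
A network can choose routes without knowing its traffic by sending each message
the way an electric current would go. Kelner and Maymounkov~\cite{km} showed that
on an expander this rule comes within a logarithmic factor of the least possible
congestion. The known proofs of their theorem follow the current as it spreads,
either from one threshold cut to the next or from one step of a random walk to
the next. We show that a single summation over the edges is enough. We begin
with the definitions and the statements.

\paragraph{Oblivious routing}
Let $G=(V,E)$ be a connected undirected graph with $n\ge2$ vertices, $m$ edges of
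unit capacity and maximum degree $\dm$. Parallel edges are allowed. Its
\textit{expansion}, called vertex expansion in~\cite{km}, is
\[
\alpha:=\min_{\emptyset\ne S\subsetneq V}
  \frac{|E(S,S^c)|}{\min\{|S|,|S^c|\}}.
\]
Orient the edges arbitrarily and define $B\in\R^{E\times V}$ by
$(Bx)_{(u,v)}=x_u-x_v$. Write $\chi_y$ for the indicator vector of a vertex or
edge $y$. A \textit{demand} $d$ is a positive multiple of some $\chi_s-\chi_t$,
and a flow $f\in\R^E$ \textit{routes} $d$ if $B^*f=d$. The \textit{congestion} of
a family of flows is
\[
\|\oplus_\tau f_\tau\|_G:=\max_e\sum_\tau|f_{\tau,e}|.
\]
An \textit{oblivious routing scheme} $R$ assigns to every demand $d$ a flow $R(d)$
that routes it. Its \textit{competitive ratio} $\eta_R$ is the supremum of
$\|\oplus_\tau R(d_\tau)\|_G/\|\oplus_\tau f_\tau\|_G$ over all families of
demands $d_\tau$ and flows $f_\tau$ routing them.

\paragraph{Electric routing}
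Let $L=B^*B$ be the Laplacian and $\Li$ its pseudo-inverse. \textit{Electric
routing} is the scheme $\el(d)=B\Li d$. We prove:

\begin{theorem}\label{theo:main}
Every graph $G$ as above satisfies
$\displaystyle\eta_\el\le\frac{2\dm}{\alpha}\,\ln\Big(1+\frac n2\Big)$.
\end{theorem}

On bounded-degree expanders this is tight up to a constant for electric routing,
and up to $O(\ln\ln n)$ among all schemes. Both facts are
known~\cite{fkps,hklr}. For completeness we prove them in
Appendix~\ref{sec:lower}.

\begin{theorem}\label{theo:lower}
There is an infinite family of $6$-regular graphs with $\alpha\ge3/4$ on which
$\eta_\el=\Omega(\ln n)$, and $\eta_R=\Omega(\ln n/\ln\ln n)$ for every
oblivious routing scheme $R$.
\end{theorem}

\paragraph{The bound of Kelner and Maymounkov}
The main theorem of~\cite{km}, as printed in the arXiv version, asserts that
$\eta_\el\le K$ and that this is tight up to $O(\ln\ln n)$, where
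\[
K:=\Big(4\ln\frac n2\Big)\cdot
   \Big(\alpha\ln\frac{2\dm}{2\dm-\alpha}\Big)^{-1}.
\]
Read literally, the inequality is false for large $\alpha$. Every scheme has
ratio at least $1$, while the complete graph on $200$ vertices has $\alpha=100$,
$\dm=199$ and $K<0.64$. The argument in~\cite{km} in fact bounds
$\|\Li\|_{1\to1}$ by $K$. It then passes to $\eta_\el$ at the cost of a factor
$2\dm$, which it treats as a constant. Our proof gives the same bound on $\Li$,
and the bound on $\eta_\el$ with a smaller factor.

\begin{corollary}\label{coro:km}
If $n\ge5$, then $\|\Li\|_{1\to1}\le K$ and $\eta_\el\le\frac\alpha2K$. In
particular, the printed inequality $\eta_\el\le K$ holds whenever $\alpha\le2$.
If $n\in\{3,4\}$, then $\eta_\el\le\alpha K$.
\end{corollary}

Since $\alpha\le\dm$, this implies the bound $2\dm K$ on every graph with
$n\ge3$. (For $n=2$ one has $K=0$.) A factor of order $\alpha$ cannot be avoided:
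replacing each edge by $k$ parallel copies multiplies $\alpha$ by $k$ and divides
$K$ by $k$, while $\eta_\el$ remains at least $1$. The tightness assertion
follows from Theorem~\ref{theo:lower}, whose graphs have $K=O(\ln n)$.

\paragraph{Analysis}
As in all earlier proofs, the task is to bound the length $F=\|B\pot\|_1$ of a
unit electric flow with potentials $\pot$. Shift $\pot$ to have median zero and
put $N=\|\pot\|_1$. We show that
\[
\alpha N\le F\qquad\text{and}\qquad F^2\le2\dm\ln(1+n/2)\cdot N.
\]
The first inequality uses only expansion. The second uses only Kirchhoff's law.
Eliminating $N$ gives the theorem.

\paragraph{Related work}
We know of three earlier approaches. Kelner and Maymounkov~\cite{km} construct an
adaptive sequence of threshold cuts, prove that the sets shrink geometrically,
and amortize the potential drops over the sequence. Lawler and
Narayanan~\cite{ln} use the mixing time of a random walk, and Schild, Rao and
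Srivastava~\cite{srs} give a short power-series version of such a bound for
regular spectral expanders. To start from $\alpha$, this approach also needs the
hard direction of Cheeger's inequality, whose usual proof is by itself about as
long as ours. Both approaches lose a factor $\dm/\alpha$ against
Theorem~\ref{theo:main}.

Florescu, Kyng, Probst Gutenberg and Sachdeva~\cite{fkps} removed this loss. They
proved $\eta_\el\le3\ln(2m)/\Phi$, where $\Phi\ge\alpha/\dm$ is the conductance,
so the order of magnitude in Theorem~\ref{theo:main} is essentially theirs. They
introduce a fractional volume that varies continuously with a voltage threshold,
relate its derivative to the threshold cut, and integrate. Our proof does not
track the growth of any volume, and uses no eigenvalues, random walks or
iteration. It also recovers their bound (Section~\ref{sec:concl}).

The ingredients have precedents. The reduction to flow length is
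from~\cite{km,ln}, and $\alpha N\le F$ is the standard $\ell_1$ Poincar\'e
inequality. Logarithmic test functions are classical in elliptic
equations~\cite{moser}. The plan of testing an equation against a function of its
solution, and closing the estimate with H\"older and Sobolev inequalities, is
that of Boccardo and Gallou\"et~\cite{bg}. On graphs, the closest steps we know
are in~\cite{srs}, where Cauchy--Schwarz with potentials as weights is followed
by a dyadic energy estimate, and in Chiclana's work on hitting
times~\cite[Lemma~3.3]{chiclana}, which bounds $\sum(g_u-g_v)^2/(g_u+g_v)$ for a
grounded voltage $g$ by testing against $\ln g$. Our contribution is to center
and scale the logarithm so that an estimate of this kind, together with the
Poincar\'e inequality, is the whole proof.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cong} reduces
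congestion to flow length, and Section~\ref{sec:l1} bounds that length.
Section~\ref{sec:concl} treats conductance and states an open question.

\section{Preliminaries}
\label{sec:prelim}

Since $G$ is connected, the kernel of $L$ is spanned by the all-ones vector
$\one$. For $s\ne t$, the \textit{centered $(s,t)$-potential} is the vector
$\pot=\Li(\chi_s-\chi_t)-\mu\one$, where $\mu$ is a median of the entries of
$\Li(\chi_s-\chi_t)$. Thus at most $n/2$ entries of $\pot$ are positive, at most
$n/2$ are negative, and $B\pot=\el(\chi_s-\chi_t)$. Multiplying Kirchhoff's law
$L\pot=\chi_s-\chi_t$ by a \textit{test function} $h\in\R^V$ gives
\begin{equation}\label{eq:test}
\sum_{(u,v)\in E}(\pot_u-\pot_v)(h_u-h_v)=h_s-h_t.
\end{equation}
The norm $\|A\|_{1\to1}$ is the largest $\ell_1$ norm of a column of $A$.

\section{From congestion to length}
\label{sec:cong}

\begin{lemma}\label{lem:cong}
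$\displaystyle\eta_\el=\max_{(s,t)\in E}\|\el(\chi_s-\chi_t)\|_1$.
\end{lemma}

\begin{proof}
The matrix $\Pi=B\Li B^*$ is symmetric, and its column at $e=(s,t)$ is
$\Pi\chi_e=\el(\chi_s-\chi_t)$. If $f_\tau$ routes $d_\tau$, then
$\el(d_\tau)=\Pi f_\tau$. So electric routing loads $e$ by
\[
\sum_\tau|(\Pi f_\tau)_e|
\le\sum_{e'}|\Pi_{e,e'}|\sum_\tau|f_{\tau,e'}|
\le\|\Pi\chi_e\|_1\cdot\|\oplus_\tau f_\tau\|_G.
\]
Equality holds throughout for the family $f_\tau=\chi_\tau$, $\tau\in E$.
\end{proof}

\section{Two $\ell_1$ inequalities}
\label{sec:l1}

Theorem~\ref{theo:main} follows at once from Lemma~\ref{lem:cong} and the next
statement.

\begin{theorem}\label{theo:length}
For all $s\ne t$, the centered $(s,t)$-potential satisfies
\[
\alpha\|\pot\|_1\le\|B\pot\|_1\le\frac{2\dm}{\alpha}\ln\Big(1+\frac n2\Big).
\]
\end{theorem}

\subsection{Proof of the bound on flow length}

\begin{proof}[Proof of Theorem~\ref{theo:length}]
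Put $F=\|B\pot\|_1$ and $N=\|\pot\|_1$. Both are positive, since $L\pot\ne0$.

\textit{Expansion:}
Let $S_c=\{v:\pot_v>c\}$ for $c>0$ and $S_c=\{v:\pot_v<c\}$ for $c<0$, so that
$|S_c|\le n/2$. A vertex $v$ lies in $S_c$ for an interval of $c$ of length
$|\pot_v|$. An edge $(u,v)$ crosses $S_c$ for an interval of length
$|\pot_u-\pot_v|$. Hence
\begin{equation}\label{ineq:poincare}
\alpha N=\int_\R\alpha|S_c|\,dc\le\int_\R|E(S_c,S_c^{\,c})|\,dc=F.
\end{equation}

\textit{Test function:}
Set $\eps=N/n$ and
\[
h_v=\int_0^{\pot_v}\frac{dx}{\eps+|x|}
   =\operatorname{sgn}(\pot_v)\ln\Big(1+\frac{|\pot_v|}{\eps}\Big),
\qquad
\rho_{uv}=\eps+\frac{|\pot_u|+|\pot_v|}2.
\]
If $\pot_u\ne\pot_v$, then $(h_u-h_v)/(\pot_u-\pot_v)$ is the average of
$1/(\eps+|x|)$ over $x$ between $\pot_u$ and $\pot_v$. The average of $\eps+|x|$
over this interval is at most $\rho_{uv}$, by convexity of $|x|$. So by Jensen's
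inequality the quotient is at least $1/\rho_{uv}$, and~\eqref{eq:test} gives
\begin{equation}\label{ineq:log}
\sum_{(u,v)\in E}\frac{(\pot_u-\pot_v)^2}{\rho_{uv}}
\le h_s-h_t\le2\ln\Big(1+\frac n2\Big).
\end{equation}
The last step uses concavity of the logarithm and $|\pot_s|+|\pot_t|\le N=n\eps$.

\textit{Cauchy--Schwarz:}
We have $\sum_{(u,v)\in E}\rho_{uv}=\frac12\sum_v\deg(v)(\eps+|\pot_v|)\le\dm N$.
Therefore
\[
F^2\le\sum_{(u,v)\in E}\rho_{uv}\cdot
  \sum_{(u,v)\in E}\frac{(\pot_u-\pot_v)^2}{\rho_{uv}}
\overset{\eqref{ineq:log}}{\le}2\dm N\ln\Big(1+\frac n2\Big)
\overset{\eqref{ineq:poincare}}{\le}
  \frac{2\dm}{\alpha}\ln\Big(1+\frac n2\Big)\,F.
\]
Dividing by $F$ completes the proof.
\end{proof}

\subsection{Comparison with the original constant}

\begin{proof}[Proof of Corollary~\ref{coro:km}]
By convexity, $-\ln(1-x)\le2x\ln2$ on $[0,1/2]$. Taking $x=\alpha/(2\dm)$ gives
\[
K\ge\frac{4\dm}{\alpha^2}\log_2\frac n2.
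\]
Now $\ln(1+n/2)\le\log_2(n/2)$ for $n\ge5$, and $\ln(1+n/2)\le2\log_2(n/2)$ for
$n=3,4$. The bounds on $\eta_\el$ thus follow from Theorem~\ref{theo:main}.

The vector $\Li(\chi_s-\chi_t)$ is the centered potential $\pot$ minus its mean,
so its $\ell_1$ norm is at most $2\|\pot\|_1$. Since
$\Li\chi_s=\frac1n\sum_t\Li(\chi_s-\chi_t)$, Theorem~\ref{theo:length} gives
$\|\Li\|_{1\to1}\le4\dm\alpha^{-2}\ln(1+n/2)$, which is at most $K$ for $n\ge5$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

The same proof applies to the conductance $\Phi$, defined like $\alpha$ but with
each vertex counted $\deg(v)$ times in the denominator. Take the median with
these multiplicities, and set $N=\sum_v\deg(v)|\pot_v|$ and $\eps=N/(2m)$.
Then~\eqref{ineq:poincare} becomes $\Phi N\le F$, the right side
of~\eqref{ineq:log} becomes $2\ln(1+m)$, and $\sum\rho_{uv}=N$. Hence
\[
\eta_\el\le\frac{2\ln(1+m)}{\Phi},
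\]
which implies the bound $3\ln(2m)/\Phi$ of~\cite{fkps}.

In Section~\ref{sec:l1}, choosing $\eps=\delta N/n$ with $\delta>0$ gives
$\eta_\el\le(1+\delta)(\dm/\alpha)\ln(1+n/(2\delta))$. So
$\eta_\el\le(1+o(1))(\dm/\alpha)\ln n$ as $n\to\infty$. We do not know whether the
leading constant $1$ is the best possible.

\begin{thebibliography}{9}

\bibitem{bg}
L.~Boccardo and T.~Gallou\"et.
Non-linear elliptic and parabolic equations involving measure data.
\emph{J. Funct. Anal.} 87:149--169, 1989.

\bibitem{chiclana}
R.~Chiclana.
Nonconcentration of hitting times for random walks on graphs.
arXiv:2605.17513, 2026.

\bibitem{fkps}
C.~Florescu, R.~Kyng, M.~Probst Gutenberg and S.~Sachdeva.
Optimal electrical oblivious routing on expanders.
arXiv:2406.07252, 2024.

\bibitem{hklr}
M.~T. Hajiaghayi, R.~D. Kleinberg, T.~Leighton and H.~R\"acke.
New lower bounds for oblivious routing in undirected graphs.
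In \emph{Proc. SODA}, 2006.

\bibitem{km}
J.~Kelner and P.~Maymounkov.
Electric routing and concurrent flow cutting.
arXiv:0909.2859, 2009. Journal version:
\emph{Theoret. Comput. Sci.} 412(32):4123--4135, 2011.

\bibitem{ln}
G.~Lawler and H.~Narayanan.
Mixing times and $\ell_p$ bounds for oblivious routing.
In \emph{Proc. ANALCO}, pages 66--74, 2009.

\bibitem{lps}
A.~Lubotzky, R.~Phillips and P.~Sarnak.
Ramanujan graphs.
\emph{Combinatorica} 8:261--277, 1988.

\bibitem{moser}
J.~Moser.
On Harnack's theorem for elliptic differential equations.
\emph{Comm. Pure Appl. Math.} 14:577--591, 1961.

\bibitem{srs}
A.~Schild, S.~Rao and N.~Srivastava.
Localization of electrical flows.
arXiv:1708.01632, 2017.

\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{theo:lower}}
\label{sec:lower}

Kelner and Maymounkov obtain tightness by quoting~\cite{hklr}. We give a direct
argument, with no claim of novelty. Nothing above depends on it except the
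statements about tightness.

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
\textit{The graphs:}
By~\cite{lps}, for infinitely many $n$ there is a connected $6$-regular graph on
$n$ vertices with girth $g\ge\frac23\log_5n$ and second largest adjacency
eigenvalue at most $2\sqrt5$. Applying the quadratic form of $L$ to the indicator
of $S$ gives $|E(S,S^c)|\ge(6-2\sqrt5)|S||S^c|/n$. Hence
$\alpha\ge3-\sqrt5>3/4$.

\textit{Detours are long:}
Let $P$ be an $(s,t)$-path of length $\ell<g$, let $e$ be an edge of $P$, and let
$f$ route $\chi_s-\chi_t$. Decompose $f$ without cancellation into $(s,t)$-paths
and cycles. Paths of total value at least $1-|f_e|$ avoid $e$. The union of any
such path with $P$ contains a cycle, so
\begin{equation}\label{ineq:detour}
\|f\|_1\ge(1-|f_e|)(g-\ell).
\end{equation}

\textit{Electric routing:}
The matrix $\Pi$ is an orthogonal projection of rank $n-1$, and $m=3n$. So some
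edge $e$ has $0\le\Pi_{e,e}<1/3$. Apply~\eqref{ineq:detour} to $f=\Pi\chi_e$ with
$\ell=1$. Lemma~\ref{lem:cong} then gives $\eta_\el\ge\frac23(g-1)$.

\textit{Arbitrary schemes:}
Let $r$ be the least integer with $q:=5^r\ge\ln^2n$, and put $\ell=2r+1$. Then
$\ell=O(\ln\ln n)$, so $\ell<g$ for large $n$. Each edge is the middle edge of
$q^2$ paths of length $\ell$, and lies on $\ell q^2$ such paths in all. For each
of the $mq^2$ paths $P$ of length $\ell$, let $d_P$ be a unit demand between its
ends, and let $x_P$ be the absolute value of $R(d_P)$ on its middle edge. Let $x$
be the average of the $x_P$.

Suppose $x\le1/2$, and take all the demands $d_P$. Routing each along its path
has congestion $\ell q^2$. By~\eqref{ineq:detour}, the average edge load under
$R$ is at least $q^2(g-\ell)/2$. Thus
$\eta_R\ge(g-\ell)/(2\ell)=\Omega(\ln n/\ln\ln n)$.

Suppose $x>1/2$. Choose an edge $e$ for which the $q^2$ paths with middle edge
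$e$ have $\sum x_P>q^2/2$, and take only their demands. Then $R$ loads $e$ by
more than $q^2/2$. Since $\ell<g$, each vertex is an end of at most $q$ of these
paths. By the symmetry of $\Li$, electric routing loads any edge $(s,t)$ by
\[
\sum_P|\pot^*d_P|\le q\|\pot\|_1\le22\,q\ln n,
\]
where $\pot$ is the centered $(s,t)$-potential and the last step is
Theorem~\ref{theo:length}. Thus $\eta_R\ge q/(44\ln n)\ge(\ln n)/44$.
\end{proof}

\end{document}
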